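# A short proof of the non-degeneracy theorem for interacting fermions in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso proved that interacting spinless fermions on an interval, with distributional external and pair potentials, have a non-degenerate ground-state that is non-zero almost everywhere. We give a short proof of this theorem for the same potentials and the same local and non-local boundary conditions. Sign, non-vanishing and uniqueness all follow from one energy inequality for difference quotients of the modulus. The proof uses no semigroups, maximum principle, elliptic regularity or approximation of the potentials. The same inequality characterizes when the ground-state energy increases strictly as the Dirichlet set is enlarged.

## 1. Introduction

This paper concerns the ground-state of the operator

$$
H_N(v,w)=-\Delta+\sum_{i\neq j}w(x_i,x_j)+\sum_{j}v(x_j)\qquad\text{on }\ \bigwedge^N L^2(I),\quad I=(0,1),
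$$

where $v$ and $w$ are distributions. Such potentials arise in the $v$-representability problem [SPR+24], and uniqueness of the ground-state enters the rigorous formulation of one-dimensional density functional theory [CC26].

The idea that a one-dimensional fermionic ground-state has no nodes in the region $x_1<\dots<x_N$ goes back to Girardeau [Gir60] and to Lieb and Mattis [LM62]. For distributional potentials, the theorem is due to Carvalho Corso [CC25]. That proof transfers the operator to a simplex and treats the free Laplacian by elliptic regularity and the strong maximum principle. It then approximates $v$ and $w$ by bounded functions and passes to the limit using the Beurling–Deny criterion, resolvent convergence and a perturbation theorem from [RS78, Section XIII.12].

Here we work directly with the energy. Our contributions are the following.

1. We reprove the non-degeneracy theorems of [CC25] in full generality, using only basic properties of $H^1$.
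2. We prove strict monotonicity of the ground-state energy with respect to the Dirichlet set, without the assumption of non-empty interior made in [CC25]. Removing this assumption is raised there as a problem.

## 2. Main results

We first fix the setting, then state the theorems and describe the argument.

### 2.1. Notation

Let $I_N=(0,1)^N$ and $S_N=\{x\in I_N: x_1<\dots<x_N\}$, and let $\mathcal H_N$ be the space of antisymmetric functions in $L^2(I_N)$. We write $\|\cdot\|$ for $L^2$-norms and $\gamma:H^1(I_N)\to L^2(\partial I_N)$ for the trace. Identities on $\partial I_N$ are understood almost everywhere for the surface measure, which is the counting measure if $N=1$.

The class $\mathcal V$ consists of the continuous linear functionals on $H^1(I)$. The class $\mathcal W$ consists of those on $W^{1,p}(I_2)$ for some $1\le p<2$, that is, the elements of $W^{-1,q}(I_2)$ for some $q>2$. In both classes the functionals are required to be real on real functions. For $v\in\mathcal V$, $w\in\mathcal W$ and $\Psi\in H^1(I_N)\cap\mathcal H_N$, the energy is

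$$
\mathfrak a(\Psi)=\|\nabla\Psi\|^2+v(\rho_\Psi)+w(\rho^{(2)}_\Psi),
$$

where

$$
\rho_\Psi(x_1)=N\int_{I_{N-1}}|\Psi|^2\,dx_2\cdots dx_N,\qquad
\rho^{(2)}_\Psi(x_1,x_2)=N(N-1)\int_{I_{N-2}}|\Psi|^2\,dx_3\cdots dx_N .
$$

The $w$-term is absent if $N=1$. For $\Gamma\subset\partial I_N$ and $\alpha\in\mathbb R\setminus\{0\}$, the form domains are

$$
\begin{aligned}
\mathcal Q_N(\Gamma)&=\{\Psi\in H^1(I_N)\cap\mathcal H_N:\ \gamma\Psi=0\text{ on }\Gamma\},\\
\mathcal Q_N^\alpha(\Gamma)&=\{\Psi\in\mathcal Q_N(\Gamma):\ \gamma\Psi|_{x_k=0}=\alpha\,\gamma\Psi|_{x_k=1}\text{ for }1\le k\le N\}.
\end{aligned}
$$

On each of them, $\mathfrak a$ defines a self-adjoint operator with discrete spectrum (see Section 3.2).

### 2.2. Main results

Throughout, $N\in\mathbb N$, $v\in\mathcal V$, $w\in\mathcal W$ and $\Gamma\subset\partial I_N$ are arbitrary. The first theorem is [CC25, Theorem 2.1].

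**Theorem 2.1 (Local boundary conditions).** *The operator with form domain $\mathcal Q_N(\Gamma)$ has a non-degenerate ground-state $\Psi$. Up to a constant factor, $\Psi>0$ a.e. in $S_N$. In particular, $\Psi\ne0$ a.e. in $I_N$.*

The second theorem is [CC25, Theorem 2.3] when $\Gamma=\emptyset$. It covers periodic conditions for odd $N$ and anti-periodic conditions for even $N$.

**Theorem 2.2 (Non-local boundary conditions).** *The same conclusions hold for the form domain $\mathcal Q_N^\alpha(\Gamma)$, provided that*

$$
\alpha(-1)^{N-1}>0.\tag{2.1}
$$

For the third theorem, let $\Gamma_N$ be the union of the images of $\Gamma$ under all permutations of the coordinates, and set

$$
d_\Gamma(x)=\min\{1,\operatorname{dist}(x,\Gamma_N)\}.
$$

The distance is the Euclidean one for local boundary conditions, and that of the torus $\mathbb R^N/\mathbb Z^N$ for non-local ones.

**Theorem 2.3 (Strict monotonicity).** *Let $\mathcal Q(\cdot)$ denote either $\mathcal Q_N(\cdot)$, or $\mathcal Q^\alpha_N(\cdot)$ with $\alpha$ satisfying (2.1). Let $\lambda_1(\cdot)$ be the corresponding ground-state energy. For $\Gamma\subset\Gamma'\subset\partial I_N$,*

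$$
\lambda_1(\Gamma)<\lambda_1(\Gamma')\quad\Longleftrightarrow\quad\mathcal Q(\Gamma)\neq\mathcal Q(\Gamma').
$$

*In particular, the inequality is strict whenever $\Gamma'\cap\{d_\Gamma>0\}$ is not a null set.*

**Remark 2.4 (Comparison with [CC25, Theorem 2.7]).** That theorem assumes that $\Gamma'_N\setminus\Gamma_N$ has non-empty interior in $\partial I_N$. In the local case this implies our last condition, since $d_\Gamma$ is permutation invariant and positive on that interior. In the non-local case the assumption must be read with opposite faces identified. Indeed, $\Gamma=\{0\}\times[0,1]^{N-1}$ and $\Gamma'=\partial I_N$ satisfy it literally, but $\mathcal Q^\alpha_N(\Gamma)=\mathcal Q^\alpha_N(\Gamma')$.

### 2.3. Outline of the proofs

Let $M\Psi$ be the antisymmetric function that equals $|\Psi|$ on $S_N$. The map $M$ preserves the densities and does not raise the kinetic energy. Given a real ground-state $\Psi$ and a real test function $\Phi$, we consider the difference quotients

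$$
F_n=M(\Phi+n\Psi)-nM\Psi .
$$

Measured from the ground-state level, the energy is unchanged by adding a ground-state. Hence $F_n$ has no more energy than $\Phi$, and its limit lies in $H^1$. If $\Phi>0$ on $S_N$, this limit equals $\Phi$ where $\Psi\ge0$ and $-\Phi$ where $\Psi<0$. An $H^1$-function cannot jump in this way, so one of the two sets is null. This gives Theorems 2.1 and 2.2 (Section 4). Taking the trace of $F_n$ gives Theorem 2.3 (Section 5).

**Remark 2.5 (Origin of the ideas).** The map $M$ is built from Girardeau's sign function [Gir60]. Its compatibility with the boundary conditions under (2.1) corresponds to the positivity property of the form domains found in [CC25].

For non-negative functions, $|\Phi-n\Psi|-n\Psi=\Phi-2\min\{\Phi,n\Psi\}$. Thus $F_n$ is a signed variant of truncation by an excessive function, a standard device for positivity preserving forms. The closest abstract result known to us is [Sch21, Corollary 3.12], on the kernel of an irreducible form. Excluding jumps in $H^1$ is also how irreducibility of elliptic semigroups is proved in [Ouh05, Theorems 2.10 and 4.5].

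One could combine that theory with Lemmas 3.1 and 4.1 below to obtain another proof. The point of using $F_n$ is that a single inequality replaces the theory, and that it also gives information on the boundary. None of the results mentioned in this remark is used below.

## 3. Background on Sobolev spaces

This section lists the textbook facts we need and checks that the operator is well defined.

### 3.1. Basic properties

We use the density of $C^\infty(\overline{I_N})$ in $H^1(I_N)$, the continuity of $\gamma$, the product rule, and the fact that Lipschitz functions on $\overline{I_N}$ belong to $H^1$. We also use the compactness of the embeddings $H^1(I_N)\subset L^2$, $H^1(I)\subset L^\infty$ and $H^1(I_2)\subset L^m$ for $m<\infty$. All of this can be found in [Leo17]. Two further facts are used, for an open set $\Omega\subset\mathbb R^d$.

**(A)** If $f_n$ is bounded in $H^1(\Omega)$ and $f_n\to f$ in $L^2(\Omega)$, then $f\in H^1(\Omega)$ and $\|\nabla f\|\le\liminf\|\nabla f_n\|$. If $\Omega=I_N$, then also $\gamma f_n\rightharpoonup\gamma f$ in $L^2(\partial I_N)$. Indeed, $f_n\rightharpoonup f$ in $H^1$ by weak compactness.

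**(B)** If $\Omega$ is connected and $\chi\in H^1_{\rm loc}(\Omega)$ takes only the values $\pm1$, then $\chi$ is a.e. constant. Indeed, $0=\nabla(\chi^2)=2\chi\nabla\chi$, so $\nabla\chi=0$.

### 3.2. Reduced densities and the self-adjoint realization

The next bound also appears in [CC25]. We include a proof based on the Hoffmann-Ostenhof inequality [HO77].

**Lemma 3.1 (Form bound).** *There is a constant $C$ such that, for all $\Psi\in H^1(I_N)\cap\mathcal H_N$,*

$$
\tfrac12\|\Psi\|_{H^1}^2-C\|\Psi\|^2\le\mathfrak a(\Psi)\le C\|\Psi\|_{H^1}^2 .\tag{3.1}
$$

*Proof.* To treat $v$, take $k=1$ and $p=2$. To treat $w$, take $k=2$ and $p<2$ as in the definition of $\mathcal W$. Define $m$ by $1/p=1/2+1/m$. In both cases $H^1(I_k)\subset L^m(I_k)$ is compact.

The relevant density is a constant multiple of $r^2$, where $r(y)=\|\Psi(y,\cdot)\|_{L^2(I_{N-k})}$ for $y\in I_k$. We have $\|r\|=\|\Psi\|$ and $\|\nabla r\|\le\|\nabla\Psi\|$. The latter follows from the triangle inequality for smooth $\Psi$, and from (A) in general.

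By compactness, for each $\delta>0$ there is $C_\delta$ with $\|r\|_{L^m}\le\delta\|r\|_{H^1}+C_\delta\|r\|$. Since $\nabla(r^2)=2r\nabla r$, Hölder's and Young's inequalities give, for every $\varepsilon>0$,

$$
\|r^2\|_{W^{1,p}}\le C\|r\|_{H^1}\|r\|_{L^m}\le\varepsilon\|\Psi\|_{H^1}^2+C_\varepsilon\|\Psi\|^2 .
$$

Applying $v$ and $w$, and choosing $\varepsilon$ small, we obtain (3.1). ∎

Each of our form domains is closed in $H^1(I_N)$, dense in $\mathcal H_N$, and compactly embedded in $L^2$. By (3.1), $\mathfrak a$ is closed and semibounded on it, and so defines a self-adjoint operator with compact resolvent. In particular, a ground-state exists.

## 4. Non-degeneracy of the ground-state

From now on, $\mathcal Q$ is either $\mathcal Q_N(\Gamma)$, or $\mathcal Q_N^\alpha(\Gamma)$ with (2.1). We write $\lambda$ for the lowest eigenvalue, $G\ne\{0\}$ for its eigenspace, and

$$
\mathfrak q(\Psi)=\mathfrak a(\Psi)-\lambda\|\Psi\|^2,\qquad\Psi\in\mathcal Q.
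$$

By the variational principle, $\mathfrak q\ge0$ and $G=\{\mathfrak q=0\}$. The eigenvalue equation gives

$$
\mathfrak q(\Phi+\Psi)=\mathfrak q(\Phi)\qquad\text{for all }\Phi\in\mathcal Q,\ \Psi\in G.\tag{4.1}
$$

### 4.1. The antisymmetric modulus

Define

$$
D(x)=\prod_{i<j}(x_j-x_i),\qquad s=\operatorname{sgn}D,\qquad M\Psi=s\,|\Psi| .
$$

The function $s$ is antisymmetric and equals $1$ on $S_N$.

**Lemma 4.1 (The modulus does not raise the energy).** *If $\Psi\in\mathcal Q$, then $M\Psi\in\mathcal Q$, $\gamma(M\Psi)=s|\gamma\Psi|$ and $\mathfrak q(M\Psi)\le\mathfrak q(\Psi)$. In particular, $M$ maps $G$ into $G$.*

*Proof.* First let $f\in C^\infty(\overline{I_N})$ be antisymmetric, with Lipschitz constant $L$. Then $f=0$ on $\{D=0\}$. If $s(x)=s(y)$, clearly $|Mf(x)-Mf(y)|\le L|x-y|$. Otherwise $D$, and hence $f$, vanishes at some point $z$ of the segment $[x,y]$, so

$$
|Mf(x)-Mf(y)|\le|f(x)|+|f(y)|\le L|x-z|+L|z-y|=L|x-y| .
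$$

Thus $Mf$ is Lipschitz. Since $s$ is locally constant off a null set, $|\nabla Mf|\le|\nabla f|$ a.e.

Now choose smooth $f_n\to\Psi$ in $H^1$. After antisymmetrizing, we may assume that they are antisymmetric. Then $Mf_n\to M\Psi$ in $L^2(I_N)$ and $\gamma(Mf_n)\to s|\gamma\Psi|$ in $L^2(\partial I_N)$. By (A),

$$
M\Psi\in H^1(I_N)\cap\mathcal H_N,\qquad\|\nabla M\Psi\|\le\|\nabla\Psi\|,\qquad\gamma(M\Psi)=s|\gamma\Psi| .
$$

The last identity shows that $\gamma(M\Psi)=0$ on $\Gamma$. In the non-local case, moving $x_k$ from $0$ to $1$ changes the sign of exactly $N-1$ factors of $D$. Hence, by (2.1),

$$
\gamma(M\Psi)|_{x_k=0}=(-1)^{N-1}|\alpha|\,\gamma(M\Psi)|_{x_k=1}=\alpha\,\gamma(M\Psi)|_{x_k=1}.
$$

So $M\Psi\in\mathcal Q$. Finally, $|M\Psi|=|\Psi|$ a.e., so the two functions have the same norm and the same densities. Therefore $\mathfrak q(M\Psi)\le\mathfrak q(\Psi)$. ∎

### 4.2. Difference quotients at a ground-state

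The following lemma is the main step.

**Lemma 4.2 (Uniform bound).** *Let $\Psi\in G$ and $\Phi\in\mathcal Q$ be real-valued. Then*

$$
F_n=M(\Phi+n\Psi)-nM\Psi
$$

*is bounded in $H^1(I_N)$ and converges in $L^2(I_N)$ to*

$$
F=\begin{cases}s\operatorname{sgn}(\Psi)\,\Phi&\text{where }\Psi\ne0,\\ s\,|\Phi|&\text{where }\Psi=0.\end{cases}
$$

*Proof.* Both $n\Psi$ and $-nM\Psi$ belong to $G$. By (4.1), Lemma 4.1 and (4.1) again,

$$
\mathfrak q(F_n)=\mathfrak q\big(M(\Phi+n\Psi)\big)\le\mathfrak q(\Phi+n\Psi)=\mathfrak q(\Phi).
$$

Moreover, $|F_n|\le|\Phi|$ by the triangle inequality. The $H^1$-bound now follows from (3.1). The convergence $F_n=s(|\Phi+n\Psi|-|n\Psi|)\to F$ holds pointwise, and hence in $L^2$ by dominated convergence. ∎

### 4.3. Proofs of Theorems 2.1 and 2.2

Let $\Psi\in G$ be real-valued, and apply Lemma 4.2 with

$$
\Phi(x)=D(x)\prod_{j=1}^Nx_j(1-x_j).
$$

This polynomial is antisymmetric and vanishes on $\partial I_N$, so it belongs to $\mathcal Q$. It is positive on $S_N$. Hence, on $S_N$,

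$$
F=\chi\Phi,\qquad\text{where}\quad\chi=\begin{cases}+1&\text{where }\Psi\ge0,\\-1&\text{where }\Psi<0.\end{cases}
$$

By (A) we have $F\in H^1$, and so $\chi=F/\Phi\in H^1_{\rm loc}(S_N)$. As $S_N$ is convex, (B) shows that $\chi$ is constant. That is, either $\Psi\ge0$ a.e. in $S_N$, or $\Psi<0$ a.e. in $S_N$.

The same alternative holds for $-\Psi$. If both $\Psi\ge0$ and $-\Psi\ge0$ a.e. in $S_N$, then $\Psi=0$ by antisymmetry. Therefore

$$
\text{every real }\Psi\in G\setminus\{0\}\text{ is either a.e. positive or a.e. negative in }S_N.\tag{4.2}
$$

Since $\mathcal Q$ and $\mathfrak q$ are invariant under complex conjugation, $G$ contains the real and imaginary parts of its elements. By (4.2), the linear functional $\Psi\mapsto\int_{S_N}\Psi$ is then injective on $G$. So $G$ is one-dimensional, and it is spanned by a function that is a.e. positive in $S_N$. By antisymmetry, this function is non-zero a.e. in $I_N$. ∎

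**Remark 4.3 (What the proof uses).** The potential energy enters only through (3.1) and the fact that it depends on $|\Psi|$ alone. Any many-body interaction with these two properties is therefore allowed.

## 5. Eigenvalue inequalities

We now apply Lemma 4.2 with an arbitrary test function and take traces.

### 5.1. Zeros on the boundary

The ground-state vanishes on the boundary only where the form domain forces it to. For elliptic operators with bounded coefficients, pointwise results of this kind are proved in [AEG20].

**Lemma 5.1 (Boundary zeros are common zeros).** *Let $\Psi\in G\setminus\{0\}$ and $Z=\{\gamma\Psi=0\}$. Then $\gamma\Phi=0$ a.e. on $Z$ for every $\Phi\in\mathcal Q$.*

*Proof.* We may assume that $\Phi$ is real and, by Theorems 2.1 and 2.2, that $\operatorname{sgn}\Psi=s$ a.e. The limit in Lemma 4.2 is then $F=\Phi$, so $\gamma F_n\rightharpoonup\gamma\Phi$ by (A). On $Z$, Lemma 4.1 gives $\gamma F_n=s|\gamma\Phi|$ for every $n$. Thus $\gamma\Phi=s|\gamma\Phi|$ on $Z$. Replacing $\Phi$ by $-\Phi$ gives $-\gamma\Phi=s|\gamma\Phi|$ on $Z$, and the claim follows. ∎

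### 5.2. Proof of Theorem 2.3

Since $\mathcal Q(\Gamma')\subset\mathcal Q(\Gamma)$, we have $\lambda_1(\Gamma)\le\lambda_1(\Gamma')$, with equality if the domains coincide. Conversely, suppose that the energies are equal. The ground-state for $\Gamma'$ is then a ground-state for $\Gamma$ whose trace vanishes on $\Gamma'$. By Lemma 5.1, every element of $\mathcal Q(\Gamma)$ has zero trace on $\Gamma'$. Hence $\mathcal Q(\Gamma)=\mathcal Q(\Gamma')$.

For the last assertion, take

$$
\Phi=d_\Gamma\,D\qquad\text{or}\qquad\Phi(x)=d_\Gamma(x)\,|\alpha|^{-(x_1+\dots+x_N)}\prod_{i<j}\sin\big(\pi(x_j-x_i)\big)
$$

in the local and non-local case, respectively. Both functions are Lipschitz and antisymmetric, and both vanish on $\Gamma$. Moving $x_k$ from $0$ to $1$ multiplies the second one by $(-1)^{N-1}|\alpha|^{-1}=\alpha^{-1}$. So $\Phi\in\mathcal Q(\Gamma)$ in either case. On the other hand, $\Phi\ne0$ a.e. on $\partial I_N\cap\{d_\Gamma>0\}$. If $\Gamma'\cap\{d_\Gamma>0\}$ is not null, then $\Phi\notin\mathcal Q(\Gamma')$, and the two domains differ. ∎
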